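\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Mc}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Hc}{\mathscr H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Reg}{\mathfrak R_B}
\newcommand{\Sup}{\mathfrak S_B}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

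\title{The implicit equation of a multigraded hypersurface\\ from a single Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi:X\dashrightarrow\PP^n$ be a rational map from a toric variety of dimension $n-1$ onto a hypersurface $H=0$, with finitely many base points, all almost local complete intersections. A theorem of Botbol states that, in every degree outside an explicit region of the divisor class group, the determinant of the approximation complex is $H^{\deg\phi}$ times an extra factor $G$. We give a short, self-contained proof, valid for simplicial and non-simplicial $X$ alike. On a standard chart of $\PP^n$, the homology of the approximation complex is the image of a multiplication map on the homology of one Koszul complex, and the theorem can be read off from that complex. The proof also shows that $G$ is a product of linear forms, and that it is prime to $H$ unless the image is a hyperplane. An example shows that this exception, absent from the original statement, is necessary.
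\end{abstract}

\section{Introduction}

Writing the equation of a variety as a determinant is one of the oldest aims of elimination theory. Much of its present interest comes from geometric modeling, where a surface is designed through a parametrization, while incidence questions are easier to answer with an equation. For a map $\phi=(f_0:\dots:f_n)$ onto a hypersurface of $\PP^n$, the classical recipe is to take the resultant of
\begin{equation}\label{eq:g}
 g_i=T_0f_i-T_if_0,\qquad 1\le i\le n .
\end{equation}
It fails as soon as there is a base point, because such a point is a common zero of the $g_i$ for every value of $T$.

Sederberg and Chen \cite{SC} proposed to use the syzygies of the $f_i$ instead. Bus\'e and Jouanolou \cite{BJ} put this method on a general footing by means of the approximation complex $\Zc_\bullet$ of Herzog, Simis and Vasconcelos \cite{HSV}. For maps defined on $\PP^{n-1}$, base points that are almost complete intersections were treated in \cite{BC}, and the extra factors they produce were identified in \cite{BCJ}. Embedded toric surfaces were considered in \cite{BDD}. Botbol \cite{Bot} then worked directly in the Cox ring $R$ of a toric variety $X$ of dimension $n-1$. Suppose that the $f_i$ have degree $\gamma\in\Cl(X)$, and that the base points are finite in number and are almost local complete intersections. His main result \cite[Thm.~5.5]{Bot} is the formula
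\[
 \det((\Zc_\bullet)_\mu)=H^{\deg\phi}\cdot G\qquad\text{for all }\mu\notin\Reg(\gamma),
\]
where $H$ is the implicit equation, $G$ is a polynomial prime to $H$, and the region $\Reg(\gamma)\subset\Cl(X)$ is recalled in Definition~\ref{def:region}.

The proof in \cite{Bot} uses the theory of proper sequences, three successive comparisons of spectral sequences (for Koszul homology, for Koszul cycles, and for $\Zc_\bullet$), and a comparison of the symmetric algebra with the Rees algebra. The recent extension by Chen and Wang \cite{CW} also passes through the local cohomology of Koszul cycles and through the Rees algebra, and it refers to \cite{Bot} for the final computation of the determinant. See \cite{BC21} for a survey of the method.

In this article we prove the formula by returning to the equations \eqref{eq:g}. Once $T_0$ is inverted, a change of basis gives
\[
 H_p(\Zc_\bullet)\;\cong\; f_0\cdot H_p(g_1,\dots,g_n).
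\]
So $H_p(\Zc_\bullet)$ is both a submodule and a quotient of a Koszul homology module. It inherits the vanishing of $H^0_B$ as a submodule and that of $H^1_B$ as a quotient. Hence only the Koszul complex of the $g_i$ has to be studied, and the exponent $\deg\phi$ comes directly from the generic fiber of $\phi$. We need no local cohomology of Koszul cycles, no spectral sequence for $\Zc_\bullet$, no Rees algebra, and no result quoted from the theory of approximation complexes.

The precise statement is Theorem~\ref{thm:main}. It differs from \cite[Thm.~5.5]{Bot} in two ways. First, it excludes only one of the sets whose union is $\Reg(\gamma)$; this set also appears in \cite{CW}, for simplicial $X$. Second, it corrects the assertion that $G$ is always prime to $H$. This assertion holds whenever $\deg H\ge2$. When the image is a hyperplane, $G$ is a power of $H$, and Example~\ref{ex:plane} shows that this power can be nontrivial.

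Several ingredients are known. The modules $f_0H_p(g)$ are those that occur in the definition of a proper sequence, and Lemma~\ref{lem:chart} is a version, on a chart, of the computation behind the acyclicity criterion of \cite{HSV}. Lemma~\ref{lem:local} is a special case of the results of \cite{HSV}, which we reprove. The spectral sequence argument in Proposition~\ref{prop:sections} is standard; see \cite{GLP} and \cite[\S3]{Bot}. The linear forms attached to base points come from \cite{BCJ}. Our contribution is to use Lemma~\ref{lem:chart} to carry the cohomological estimates from one Koszul complex to $\Zc_\bullet$.

\section{The Cox ring and the base locus}\label{sec:cox}

Let $X$ be a normal toric variety of dimension $n-1\ge1$ over a field $k$. We assume that its fan $\Delta$ is non-degenerate, that is, its rays span the ambient space. The Cox ring $R=k[x_\rho:\rho\in\Delta(1)]$ is graded by $\Cl(X)$ \cite{Cox}. For $\sigma\in\Delta$, let $x^{\hat\sigma}$ be the product of the $x_\rho$ with $\rho\not\subset\sigma$, and put $R_\sigma=R[1/x^{\hat\sigma}]$. The monomials $x^{\hat\sigma}$ generate the irrelevant ideal $B$. The affine charts of $X$ are $U_\sigma=\Spec (R_\sigma)_0$, and the inclusions $(R_\sigma)_0\subset R_\sigma$ glue to a morphism
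\[
 \pi:\widehat X=\Spec R\setminus V(B)\longrightarrow X .
\]
We assume that $R_0=k$, as is the case when $X$ is complete. This says exactly that the graded pieces of $R$ are finite-dimensional, which is needed for the determinant to be defined.

For a noetherian $k$-algebra $A$, write $R_A=R\otimes_kA$ and $X_A=X\times\Spec A$. A graded $R_A$-module $M$ defines a sheaf $\widetilde M$ on $X_A$, with sections $(M\otimes_RR_\sigma)_0$ over $U_\sigma\times\Spec A$. The \v Cech complex on the monomials $x^{\hat\sigma}$ gives, for each $\nu\in\Cl(X)$, an exact sequence
\begin{equation}\label{eq:cech}
 0\to H^0_B(M)_\nu\to M_\nu\to H^0(X_A,\widetilde{M(\nu)})\to H^1_B(M)_\nu\to0
\end{equation}
and isomorphisms $H^{i+1}_B(M)_\nu\cong H^i(X_A,\widetilde{M(\nu)})$ for $i\ge1$ (cf.\ \cite[Thm.~9.5.7]{CLS}).

Fix $f_0,\dots,f_n\in R_\gamma$. Put $I=(f_0,\dots,f_n)$ and $S=k[T_0,\dots,T_n]$. We assume that the closed image of $\phi=(f_0:\dots:f_n):X\dashrightarrow\PP^n$ is a hypersurface $\Hc$. Its irreducible equation is $H\in S$, and $\deg\phi=[k(X):k(\Hc)]$. The base locus $\Sc\subset X$ is the subscheme defined by $\widetilde I$. Locally on $\Omega=X\setminus\Sc$ one of the $f_i$ is invertible, so $\phi$ is a morphism on $\Omega$. The hypotheses of the theorem are the following.
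\begin{itemize}
\item[(H1)] The base locus $\Sc$ is finite, possibly empty.
\item[(H2)] The ideal $I$ is an almost local complete intersection off $V(B)$: for every prime $\pp\in V(I)\setminus V(B)$, the ideal $I_\pp$ can be generated by $\hgt I_\pp+1$ elements.
\end{itemize}

If a finitely generated graded $R_A$-module $M$ is killed by a power of $I$, then the sheaves $\widetilde{M(\nu)}$ are supported on $\Sc\times\Spec A$. Under (H1) this scheme is affine, so they have no higher cohomology. Thus
\begin{equation}\label{eq:cd}
 I^NM=0\text{ for some }N\quad\Longrightarrow\quad H^i_B(M)=0\text{ for all }i\ge2 .
\end{equation}

\section{Approximation complexes on an affine chart}

In this section $f_0,\dots,f_n$ are elements of an arbitrary noetherian ring $C$, and $I$ is the ideal they generate. Let $E$ be the free module with basis $e_0,\dots,e_n$ over $C[T]=C[T_0,\dots,T_n]$. The exterior algebra $\bigwedge E$ carries two anticommuting Koszul differentials, given by $d_f(e_i)=f_i$ and $d_T(e_i)=T_i$. The \emph{approximation complex} $\Zc_\bullet$ is $\ker d_f$ with the differential $d_T$. Its formation commutes with localization, and
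\begin{equation}\label{eq:H0}
 H_0(\Zc_\bullet)=C[T]\Big/\Big(\sum a_iT_i\ :\ a_i\in C,\ \sum a_if_i=0\Big)=\Sym_C(I).
\end{equation}

Let $D$ be a localization of $C[T]$ in which $T_0$ is a unit. Let $g=(g_1,\dots,g_n)$ be as in \eqref{eq:g}, with Koszul homology $H_p(g;D)$. We will use two remarks about $g$. First, $ID=(f_0,g_1,\dots,g_n)$. Second, once $f_0$ is inverted, the elements $-g_i/f_0=T_i-T_0f_i/f_0$ can be taken as variables in place of $T_1,\dots,T_n$, so $g$ becomes a regular sequence (or generates the unit ideal). Since the $g_i$ kill their own Koszul homology, it follows that
\begin{equation}\label{eq:torsion}
 H_p(g;D)\text{ is killed by a power of }I\text{ for }p\ge1 .
\end{equation}

\begin{lem}\label{lem:chart}
For every $p$ we have
\[
 H_p(\Zc_\bullet\otimes_{C[T]}D)\;\cong\; H_p(g;D)\big/\big(0:_{H_p(g;D)}f_0\big)\;\cong\; f_0H_p(g;D).
\]
\end{lem}

\begin{proof}
The element $e_0$ and the elements $e_i'=T_0e_i-T_ie_0$, $1\le i\le n$, form a basis of $E\otimes D$. They satisfy $d_f(e_i')=g_i$ and $d_T(e_i')=0$. So the exterior algebra on the $e_i'$, with the differential $d=d_f$, is the Koszul complex $K_\bullet$ of $g$. Every element of $\bigwedge E\otimes D$ is uniquely of the form $e_0\wedge a+b$ with $a,b\in K_\bullet$, and
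\[
 d_f(e_0\wedge a+b)=(f_0a+db)-e_0\wedge da,\qquad d_T(e_0\wedge a+b)=T_0a .
\]
Since $T_0$ is a unit, the cycles of $\Zc_\bullet\otimes D$ are the $b\in K_\bullet$ with $db=0$. Its boundaries are the $a\in K_\bullet$ with $da=0$ and $f_0a\in dK_\bullet$.
\end{proof}

\begin{lem}\label{lem:local}
Let $C$ be a Cohen--Macaulay local ring. Suppose that $I\ne0$ is the unit ideal or can be generated by $\hgt I+1$ elements. Then $H_p(\Zc_\bullet)$ is supported on $V(T_0,\dots,T_n)$ for every $p\ge1$.
\end{lem}

\begin{proof}
Let $m+1$ be the minimal number of generators of $I$. Applying the same matrix of $GL_{n+1}(C)$ to the $e_i$, the $f_i$ and the $T_i$ changes neither $\Zc_\bullet$ nor the ideal $(T_0,\dots,T_n)$. So we may assume that $f_{m+1}=\dots=f_n=0$. Then $\Zc_\bullet$ is the tensor product over $C$ of the approximation complex $\Zc'_\bullet$ of $f_0,\dots,f_m$ with the Koszul complex of the variables $T_{m+1},\dots,T_n$. The latter is a free resolution of $C$. Hence $H_p(\Zc_\bullet)=H_p(\Zc'_\bullet)$, with $T_{m+1},\dots,T_n$ acting as zero. We may therefore assume that $n=m$, so that $n\le\hgt I$.

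By symmetry and Lemma~\ref{lem:chart}, it suffices to show that $H_p(g;D)=0$ for $p\ge1$ and $D=C[T][1/T_0]$. A prime of $D$ containing $g$ either contains $f_0$, and then contains $I$, or avoids $f_0$, and then $g$ is a regular sequence at that prime. In both cases its height is at least $n$. Since $D$ is Cohen--Macaulay, the $n$ elements $g_i$ have no higher Koszul homology.
\end{proof}

\section{Local cohomology of graded Koszul homologies}

We return to the setting of Section~\ref{sec:cox} and take $C=R$. We grade $\Zc_\bullet$ by the degree in $\Cl(X)$ of the coefficients. Then the strand $(\Zc_\bullet)_\mu$ is a complex of finite free $S$-modules. Its terms are $(Z_p)_{\mu+p\gamma}\otimes_kS$, where $Z_p$ is the module of Koszul cycles of $f_0,\dots,f_n$ with its usual grading.

\begin{defn}[{\cite{Bot}}]\label{def:region}
Let $\cd_B(R)$ be the largest $j$ with $H^j_B(R)\neq0$. Set
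\[
 \Sup(\gamma)=\bigcup_{j\ge0}\{\nu+j\gamma\ :\ H^j_B(R)_\nu\ne0\},\qquad
 \Reg(\gamma)=\bigcup_{0<l<\min\{n,\,\cd_B(R)\}}\big(\Sup(\gamma)-l\gamma\big).
\]
\end{defn}

The ideal $B$ is proper because $X$ is not affine, and no variable divides all its generators. Hence $\cd_B(R)\ge\hgt B\ge2$, and the index $l=1$ occurs in the union. So every $\mu\notin\Reg(\gamma)$ lies outside $\Sup(\gamma)-\gamma$, which means that
\begin{equation}\label{eq:star}
 H^j_B(R)_{\mu-(j-1)\gamma}=0\quad\text{for all }j. \tag{$*$}
\end{equation}
This is the only property of $\mu$ that we use.

Let $A$ be a localization of $S$ in which $T_0$ is a unit, and put
\[
 M_p=H_p(\Zc_\bullet)\otimes_SA,\qquad H_p=H_p(g;R_A).
\]
The Koszul complex $K_\bullet$ of $g$ has its usual grading, in which $K_q$ is a sum of copies of $R_A(-q\gamma)$. By Lemma~\ref{lem:chart}, multiplication by $f_0$ factors into graded maps
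\begin{equation}\label{eq:factor}
 H_p(p\gamma)\twoheadrightarrow M_p\hookrightarrow H_p((p+1)\gamma).
\end{equation}
The kernel of the first map is killed by $f_0$ and by $g$, hence by $I$.

\begin{prop}\label{prop:sections}
Assume \textup{(H1)} and \eqref{eq:star}. Then $(M_p)_\mu\cong H^0(X_A,\widetilde{M_p(\mu)})$ for every $p$.
\end{prop}

\begin{proof}
Let $\mathbb H^\bullet$ be the cohomology of the total \v Cech complex of $K_\bullet$ with respect to $B$. In the spectral sequence $H^i_B(H_p)\Rightarrow\mathbb H^{i-p}$, the differential $d_r$, for $r\ge2$, maps to a subquotient of $H^{i+r}_B(H_{p+r-1})$. This module is zero by \eqref{eq:torsion} and \eqref{eq:cd}. Hence $H^i_B(H_p)$ is a subquotient of $\mathbb H^{i-p}$.

The other filtration of the double complex shows that $\mathbb H^{i-p}$ is filtered by subquotients of the modules $H^j_B(K_{p-i+j})$. In degree $\mu+(p+1-i)\gamma$, each of these is a sum of copies of $H^j_B(R)_{\mu-(j-1)\gamma}\otimes_kA=0$. Taking $i=0$ and $i=1$, we get
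\[
 H^0_B(H_p)_{\mu+(p+1)\gamma}=0,\qquad H^1_B(H_p)_{\mu+p\gamma}=0 .
\]
The injection in \eqref{eq:factor} now gives $H^0_B(M_p)_\mu=0$. The surjection gives $H^1_B(M_p)_\mu=0$, because $H^2_B$ of its kernel vanishes by \eqref{eq:cd}. We conclude by \eqref{eq:cech}.
\end{proof}

\section{Implicitization of toric hypersurfaces}

Let $F_\bullet$ be a bounded complex of finite free $S$-modules that is generically exact, meaning exact over the fraction field of $S$. Its determinant is a nonzero rational function, defined up to a scalar. For every prime $\qq$ of height one, it satisfies
\begin{equation}\label{eq:det}
 \ord_\qq\det(F_\bullet)=\sum_p(-1)^p\length_{S_\qq}H_p(F_\bullet)_\qq
\end{equation}
(see \cite{KM} or \cite[App.~A]{GKZ}). The next lemma provides the candidates for the factors of $G$.

\begin{lem}\label{lem:forms}
Assume \textup{(H2)} and that $k$ is algebraically closed. For each closed point $P\in\Sc$ there is a relation $\sum a_if_i=0$, with the $a_i$ regular functions near $P$, such that the linear form
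\[
 L_P=\sum a_i(P)\,T_i
\]
is nonzero. If $I$ is a local complete intersection off $V(B)$, there are two such relations whose linear forms are independent.
\end{lem}

\begin{proof}
Let $\sigma$ be the cone whose orbit contains $P$. Choose $\widehat P\in\pi^{-1}(P)$ whose vanishing coordinates are exactly the $x_\rho$ with $\rho\subset\sigma$. This is possible because such points form a torus orbit in $\widehat X$ that maps onto the orbit of $\sigma$.

We first check that $I$ has height at most $n-1$ at $\widehat P$, if it is a proper ideal there. This is clear for simplicial $X$, where the fibers of $\pi$ have codimension $n-1$. In general, let $\Gamma\subset X\times\PP^n$ be the closure of the graph of $\phi$. It is irreducible of dimension $n-1$ and dominates $X$, so its fiber over $P$ has dimension at most $n-2$. Choose $n-1$ linear forms $\ell_j\in S$ with no common zero on this fiber. As $\Gamma\to X$ is proper, they have no common zero on $\Gamma$ over some neighborhood $U$ of $P$. The map $(\pi,f)$ sends $\widehat X\setminus V(I)$ into $\Gamma$. Hence the $n-1$ polynomials $\ell_j(f)$ cut out $V(I)$ set-theoretically in $\pi^{-1}(U)$, and Krull's height theorem gives the bound.

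By (H2), the minimal number $r$ of generators of $I$ at $\widehat P$ is therefore at most $n$. It is at most $n-1$ in the complete intersection case. The values at $\widehat P$ of the syzygies of $f_0,\dots,f_n$ form a space of dimension $n+1-r$, which is spanned by values of homogeneous syzygies. If a homogeneous syzygy does not vanish at $\widehat P$, one of its entries contains a monomial in the variables $x_\rho$ with $\rho\not\subset\sigma$. This monomial is a unit of $R_\sigma$. Dividing by it rescales the value at $\widehat P$ and gives a relation with coefficients in $(R_\sigma)_0=\OO(U_\sigma)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ and $\phi:X\dashrightarrow\PP^n$ be as in Section~\ref{sec:cox}. Assume that the base locus is finite and that $I$ is an almost local complete intersection off $V(B)$. Then for every $\mu\notin\Sup(\gamma)-\gamma$, and in particular for every $\mu\notin\Reg(\gamma)$, the complex $(\Zc_\bullet)_\mu$ is generically exact and
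\[
 \det((\Zc_\bullet)_\mu)=H^{\deg\phi}\cdot G
\]
for a nonzero polynomial $G\in S$. Over $\bar k$, and up to a scalar, $G=\prod_{P\in\Sc}L_P^{m_P}$ with $m_P\ge0$. Moreover:
\begin{enumerate}
\item[\textup{(1)}] if $\deg H\ge2$, then $G$ is prime to $H$;
\item[\textup{(2)}] if $\deg H=1$, then $G$ is a power of $H$, up to a scalar;
\item[\textup{(3)}] if $I$ is a local complete intersection off $V(B)$, then $G$ is constant.
\end{enumerate}
\end{thm}

\begin{proof}
Extending the ground field preserves the hypotheses, the determinant and $\deg\phi$. The polynomial $H$ stays irreducible, since it generates the kernel of the map $S\to R[t]$, $T_i\mapsto f_it$, before and after the extension. So we may assume that $k$ is algebraically closed. For each $P\in\Sc$ fix a relation as in Lemma~\ref{lem:forms}.

Let $\qq$ be a prime of $S$ that does not contain all the $T_i$. After renumbering, $T_0\notin\qq$. Proposition~\ref{prop:sections}, with $A=S_\qq$, gives
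\[
 H_p((\Zc_\bullet)_\mu)_\qq=(M_p)_\mu\cong H^0(X_A,\widetilde{M_p(\mu)}).
\]
For $p\ge1$, Lemma~\ref{lem:local} applied to the local rings of $\widehat X$ shows that $M_p\otimes_RR_\sigma=0$ for all $\sigma$. Hence
\begin{equation}\label{eq:higher}
 H_p((\Zc_\bullet)_\mu)_\qq=0\quad\text{for }p\ge1 .
\end{equation}
Now let $\qq$ have height at most one, with residue field $\kappa$. It remains to compute the global sections of the coherent sheaf $\Mc=\widetilde{M_0(\mu)}$.

\smallskip
\emph{Away from the base points.} Over $\Omega$ the ideal $I$ is the unit ideal, so the surjection $R_A/(g)\to M_0$ in \eqref{eq:factor} is an isomorphism there. The equations $g_i=0$ say that $\phi$ takes the value $(T_0:\dots:T_n)$. Thus the restriction of $\Mc$ to $\Omega\times\Spec A$ is $\OO_X(\mu)\otimes\OO_Y$, where
\[
 Y=\Omega\times_{\PP^n}\Spec A .
\]
If $H\notin\qq$, then $Y$ is empty. If $\qq=(H)$, then $Y$ is obtained by base change from the generic fiber of $\Omega\to\Hc$:
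\[
 Y=\Spec\big(k(X)\otimes_{k(\Hc)}\kappa\big).
\]
This scheme has degree $\deg\phi$ over $\kappa$. It lies over the generic point of $X$, where $\OO_X(\mu)$ is free of rank one. So $Y$ contributes $\deg\phi$ to the length over $A$.

\smallskip
\emph{At a base point $P$.} By \eqref{eq:H0}, the function $\sum a_iT_i$ of the chosen relation kills $\Mc$ near $\{P\}\times\Spec A$. Its restriction to $\{P\}\times\Spec A$ is $L_P$. So the support of $\Mc$ misses $\{P\}\times\Spec A$ unless $\qq=(L_P)$, and in that case it meets it at most in the point $(P,\qq)$. Let $m_P$ be the length over $A$ of the stalk of $\Mc$ at this point, for $\qq=(L_P)$.

\smallskip
\emph{Conclusion.} For $\qq=0$ we have found $\Mc=0$, so $(\Zc_\bullet)_\mu$ is generically exact. For $\qq$ of height one, the support of $\Mc$ consists of finitely many points of $X_\kappa$. Their residue fields are finite over $\kappa$, so they are closed in $X_A$. Hence $H^0(X_A,\Mc)$ is the direct sum of the stalks at these points. By \eqref{eq:det} and \eqref{eq:higher}, up to a scalar,
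\[
 \det((\Zc_\bullet)_\mu)=H^{\deg\phi}\prod_{P\in\Sc}L_P^{m_P}.
\]

An irreducible polynomial of degree at least two divides no linear form, which proves (1). If $H$ is linear, then $H(f)=0$ is a relation with constant coefficients. We may then take $L_P=H$ for every $P$, which proves (2). In case (3), Lemma~\ref{lem:forms} gives two independent linear forms at each $P$. No prime of height one contains both, so $m_P=0$.
\end{proof}

\begin{rem}
The strand is in fact acyclic. It has length at most $n$, and by \eqref{eq:higher} its higher homology is supported at the origin, where $S$ has depth $n+1$. So the acyclicity lemma of Peskine and Szpiro applies \cite[Lemma~20.11]{Eis}. Thus $(\Zc_\bullet)_\mu$ is a free resolution of $\Sym_R(I)_\mu$, and its determinant is the greatest common divisor of the maximal minors of $(\Zc_1)_\mu\to(\Zc_0)_\mu$ \cite[App.~A, Thm.~34]{GKZ}.
\end{rem}

\section{Examples}

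We first spell out condition \eqref{eq:star} in the two most common cases.

\begin{exmp}
For $X=\PP^{n-1}$ and $\gamma=d$, only $H^n_B(R)$ is nonzero, and it lives in degrees at most $-n$. So \eqref{eq:star} reads $\mu\ge(n-1)(d-1)$, the bound of \cite{BJ}. (A sharper bound, depending on the base locus, is given in \cite{BC}.)

For $X=\PP^1\times\PP^1$ and $\gamma=(a,b)$, condition \eqref{eq:star} reads
\[
 H^1(X,\OO_X(\mu-\gamma))=H^2(X,\OO_X(\mu-2\gamma))=0 .
\]
A line bundle with one degree equal to $-1$ has no cohomology. Hence the condition holds for $\mu=(2a-1,b-1)$ and for $\mu=(a-1,2b-1)$, the degrees used in \cite{Bot}.
\end{exmp}

The last example shows that the hypothesis $\deg H\ge2$ cannot be removed from part (1) of Theorem~\ref{thm:main}.

\begin{exmp}\label{ex:plane}
Take $X=\PP^2$, $R=k[x,y,z]$ and
\[
 (f_0,f_1,f_2,f_3)=(x^2z,\ xyz,\ y^3,\ 0).
\]
The base points are $(0:0:1)$ and $(1:0:0)$. The ideal $I$ has height two and three generators, so (H1) and (H2) hold. Since $y/x=f_1/f_0$ and $y/z=f_0f_2/f_1^2$, the map is birational onto a plane. Thus $H=T_3$ and $\deg\phi=1$. The complement of $\Reg(3)$ consists of the integers $\mu\ge4$.

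By the Hilbert--Burch theorem, the syzygies of the $f_i$ are generated by
\[
 T_3,\qquad yT_0-xT_1,\qquad y^2T_1-xzT_2 .
\]
Take $\qq=(T_3)$, with residue field $\kappa=k(T_0,T_1,T_2)$. Eliminating $y$, we find that $H_0((\Zc_\bullet)_\mu)_\qq$ is the part of degree $\mu$ of
\[
 \kappa[x,z]\big/\big(x\,(T_1^3x-T_0^2T_2z)\big),
\]
which has length two. So $\det((\Zc_\bullet)_\mu)=T_3^2$ for all $\mu\ge4$, and $G=H$.
\end{exmp}

\end{document}
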